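\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\disc}{\operatorname{disc}}
\DeclareMathOperator*{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Characteristic polynomials of small integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $n\times n$ integer matrices with entries at most $p^{1/(2n)+\varepsilon}$ are elliptic, or primitive, modulo $p$ with the expected frequency, answering a question of Fouvry, Shparlinski and Xi. The same method counts the integer matrices with characteristic polynomial $f$, with a power saving, for almost all $f$.
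\end{abstract}

\section{Introduction}

Let $n\ge 2$ be fixed, let $p$ be a prime and let $N$ be a positive integer. For an $n\times n$ matrix $A$ put
\[f_A=\det(x-A)=x^n+a_1x^{n-1}+\dots+a_n .\]
We identify a monic polynomial of degree $n$ with the vector $(a_1,\dots,a_n)$. A \emph{box of height $N$} is a set $\cB\subset M_n(\Z)$ obtained by letting each entry run over its own subinterval of $[-N,N]$. We write $\E$ for an average and $e(t)=e^{2\pi it}$. Implied constants may depend on $n$, and on $\varepsilon$ and $w$ where these occur.

An integer matrix $A$ is \emph{elliptic} modulo $p$ if $f_A$ is irreducible over $\F_p$. It is \emph{primitive} if moreover a root of $f_A$ generates $\F_{p^n}^\times$, that is, if $A$ reduces to a Singer cycle.

Ganguly and Rajan \cite{GR} raised the problem of cancellation in sums of characters of $\GL_n(\F_p)$ over boxes, and treated $n=2$. They showed that elliptic and primitive $2\times2$ matrices have the expected frequency once $N\ge p^{1/2+\varepsilon}$. For elliptic $2\times 2$ matrices Fouvry, Shparlinski and Xi \cite{FSX} reached $N\ge p^{1/8+\varepsilon}$.

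The latter result uses the fact that one Legendre symbol detects irreducibility in degree two. The case $n\ge3$ is left as a question in \cite[Section 5]{FSX}, and the approach suggested there would need $N>p^{1-1/n^2}$. Completing the sum over one of the entries cannot reach below $p^{1/2}$.

\vspace{1em}

We answer this question for every $n$, with an exponent that tends to zero as $n$ grows. For a partition $\lambda\vdash n$ let $z_\lambda$ be the order of the centralizer in $S_n$ of a permutation of cycle type $\lambda$.

\begin{theorem}\label{thmcount}
For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ such that the following holds for $p^{1/(2n)+\varepsilon}\le N\le p$ and every box $\cB$ of height $N$.
\begin{enumerate}
\item The number of $A\in\cB$ for which $f_A$ is squarefree modulo $p$, with irreducible factors of degrees $\lambda_1,\lambda_2,\dots$, is
\[|\cB|/z_\lambda+O(N^{n^2}p^{-\delta}).\]
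\item The number of $A\in\cB$ that are primitive modulo $p$ is
\[\frac{\varphi(p^n-1)}{n(p^n-1)}\,|\cB|+O(N^{n^2}p^{-\delta}).\]
\end{enumerate}
\end{theorem}

In particular:
\begin{enumerate}
\item In this range the number of elliptic matrices with entries in $[1,N]$ is asymptotic to $N^{n^2}/n$.
\item For primitive $2\times2$ matrices the exponent $1/2$ of \cite{GR} drops to $1/4$.
\end{enumerate}

Characters cancel in the same range. Call $A$ \emph{regular} modulo $p$ if $p\nmid \det A\cdot\disc f_A$. On such matrices every irreducible character of $\GL_n(\F_p)$ is bounded by $n!$.

\begin{theorem}\label{thmchar}
Under the hypotheses of Theorem \ref{thmcount}, every nontrivial irreducible character $\chi$ of $\GL_n(\F_p)$ satisfies
\[\sum_{A\in\cB\ \mathrm{regular}}\chi(A)\ll N^{n^2}p^{-\delta}.\]
If $\chi$ is instead a nontrivial character of $\F_p^\times$, then the same bound holds for $\sum_{A\in\cB}\chi(\det A)$ in the wider range $p^{1/(4n)+\varepsilon}\le N\le p$.
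\end{theorem}

The method also applies over $\Z$, to Linnik's problem \cite{Linnik} on the distribution of the integer matrices with a given large characteristic polynomial. Let $w$ be a smooth function with compact support in the open set of matrices $X\in(-1,1)^{n\times n}$ that have a cyclic vector. On this set $X\mapsto f_X$ is a submersion \cite{Kostant}, so the image of the measure $w(X)\,dX$ has a smooth compactly supported density $I_w$ on $\R^n$. Put $f^{[N]}=(a_1/N,\dots,a_n/N^n)$. For $\alpha\in(\Q/\Z)^n$ of order $q$ let
\[S(\alpha)=\E_{A\in M_n(\Z/q\Z)}e(\alpha\cdot f_A),\qquad\text{and put}\qquad
\mathfrak S_H(f)=\sum_{\operatorname{ord}\alpha\le H}S(\alpha)e(-\alpha\cdot f).\]

\begin{theorem}\label{thmlinnik}
There are $\sigma,\delta>0$, depending only on $n$, such that with $H=\lfloor N^\sigma\rfloor$
\[\sum_{f\in\Z^n}\Biggl|\sum_{\substack{A\in M_n(\Z)\\ f_A=f}}w(A/N)-N^{n(n-1)/2}\,\mathfrak S_H(f)\,I_w(f^{[N]})\Biggr|\ll N^{n^2-\delta}.\]
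\end{theorem}

The number of polynomials with $a_i\ll N^i$ is of order $N^{n(n+1)/2}$. For all but a proportion $O(N^{-\delta/2})$ of them the error is therefore at most $N^{n(n-1)/2-\delta/2}$. Since $\mathfrak S_H(f)$ does not depend on $w$, this is an equidistribution statement on the real varieties $\{f_X=f\}$.

Linnik's problem was solved by Duke \cite{Duke} for $n=2$, and by Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} for totally real cubic fields. In the language of torus packets, Lemke Oliver, Thorner and Zaman \cite{LTZ} treat almost all totally real fields of a given prime degree. The preprints \cite{OpenAI} treat all such fields, as well as totally real primitive quartic fields. For $n\ge3$ these results come without a rate. See \cite{EMS} for a fixed $f$, and \cite{BGS} for upper bounds uniform in $f$. Theorem \ref{thmlinnik} says nothing about an individual polynomial, but it holds in every degree and signature and it saves a power.

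\vspace{1em}

All three theorems come from perturbing the first row of $A$. Let $e_1$ be the first unit column vector and let $v$ be a row vector. For every integer $h$,
\begin{equation}\label{line}
f_{A+he_1v}=f_A-h\,g_{A,v},\qquad\text{where}\quad g_{A,v}=v\operatorname{adj}(x-A)\,e_1 .
\end{equation}
Identify $g=b_1x^{n-1}+\dots+b_n$ with $(b_1,\dots,b_n)$. For an integer $1\le V\le N$ let $\Omega$ be the set of integral pairs $(A,v)\in[-N,N]^{n\times n}\times[1,V]^n$. Expanding in principal minors, we see that $(A,v)\mapsto(f_A,g_{A,v})$ maps $\Omega$ to $\cP\times\cG$, where
\[\cP=\{f\in\Z^n:|a_i|\le n!\,N^i\},\qquad \cG=\{g\in\Z^n:|b_i|\le n!\,VN^{i-1}\}.\]
Both $|\Omega|$ and $|\cP||\cG|$ have order $N^{n^2}V^n$. The main point is that this map is close to injective.

\begin{theorem}\label{thmfibres}
There is $c=c(n)>0$ such that for every $1\le Z\le V$ there is a subset $\Omega'\subset\Omega$ with
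\[|\Omega\setminus\Omega'|\ll N^{o(1)}Z^{-c}|\Omega|\]
on which every fibre of $(A,v)\mapsto(f_A,g_{A,v})$ has $O(N^{o(1)}Z^{n^2+n})$ elements.
\end{theorem}

So the progressions \eqref{line} fill a large part of the space of all progressions of polynomials of their size, and the Cauchy--Schwarz inequality removes the matrices from the problem.

\begin{theorem}\label{thmtransfer}
There is $\kappa=\kappa(n)>0$ with the following property. Let $1\le H\le N^{1/4}$ be an integer and let $V=\lfloor N/H^2\rfloor$. For $F\colon\Z^n\to\mathbb C$ with $|F|\le1$ put
\[\cE(F)=\max_{1\le k\le H}\ \E_{f\in\cP}\Bigl|\E_{g\in\cG}F(f+kg)\Bigr|.\]
Then for every box $\cB$ of height $N$
\[\sum_{A\in\cB}F(f_A)\ll N^{n^2+o(1)}\bigl(H^{-1}+\cE(F)\bigr)^{\kappa}.\]
\end{theorem}

The last coefficient of $g$ runs over an interval of length about $N^n/H^2$. Weil's bound gives cancellation once this exceeds $p^{1/2}$, which explains the exponent $1/(2n)$.

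Shifting a variable by a product is the device of Vinogradov and Burgess, and it is also the starting point of \cite{FSX}. The pair $(f_A,g_{A,v})$ encodes the invariants of $(A,e_1,v)$ that occur in the Jacquet--Rallis trace formula, and our description of the fibres by intermediate lattices is familiar from there (see \cite{Yun}).

\vspace{1em}

We do not claim that $1/(2n)$ is optimal. For elliptic $2\times2$ matrices it is not, and in that case Theorem \ref{thmtransfer} recovers the exponent $1/8$ of \cite{FSX}. However, the determinant of a primitive matrix is a primitive root of absolute value at most $n!\,N^n$. An exponent below $1/(4n)$ in Theorem \ref{thmcount}(2) would thus produce smaller primitive roots than Burgess's bound \cite{Burgess} does.

\vspace{1em}

The proofs fall into three parts. Section \ref{scount} contains the elementary proofs of Theorems \ref{thmfibres} and \ref{thmtransfer}. Section \ref{sgeom} deduces Theorems \ref{thmcount} and \ref{thmchar} from character sums on curves. Section \ref{sanal} proves Theorem \ref{thmlinnik} by the circle method.

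\section{Counting arguments}\label{scount}

We need a form of Ekedahl's sieve \cite{Ekedahl} that allows composite common divisors.

\begin{lemma}\label{gcd}
Let $P,Q\in\Z[x_1,\dots,x_m]$ be fixed nonconstant polynomials that are coprime over $\Q$. There is $c>0$ such that, for $1\le Z\le V\le N$, every cube of side $V$ in $[-2N,2N]^m$ contains $O(N^{o(1)}Z^{-c}V^m)$ integer points with $\gcd(P(x),Q(x))>Z$.
\end{lemma}

\begin{proof}
Let $d=\deg P$. Choose a basis of $\Z^m$ whose last vector is not a zero of the top degree part of $P$. In the new coordinates $(x',t)$, the polynomial $P$ has degree $d$ in $t$ and its leading coefficient is a constant $a\ne0$. The cube is contained in a cube of side $O(V)$ whose points have size $O(N)$.

By Gauss's lemma $P$ and $Q$ are coprime in $\Q(x')[t]$. Hence the ideal $(P,Q)$ of $\Z[x',t]$ contains a nonzero $R\in\Z[x']$. There are $O(V^{m-1})$ points with $R(x')=0$. For any other $x'$ the greatest common divisor is one of the $N^{o(1)}$ divisors $k$ of $R(x')$.

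Fix such an $x'$ and a divisor $k>Z$. Suppose that $k$ divides $P(x',t_i)$ for integers $t_0<\dots<t_d$. Lagrange interpolation gives
\[a=\sum_i \frac{P(x',t_i)}{\prod_{j\ne i}(t_i-t_j)},\]
so $k$ divides $a\prod_{i<j}(t_j-t_i)$. Thus $t_d-t_0\gg Z^{c}$ with $c=2/(d(d+1))\le1$. This leaves $O(1+VZ^{-c})=O(VZ^{-c})$ values of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfibres}]
Let $K$ be the matrix with columns $e_1,Ae_1,\dots,A^{n-1}e_1$, and let $L$ be the matrix with rows $v,vA,\dots,vA^{n-1}$. Put $D=\det K$ and $D'=\det L$. Both are nonzero polynomials, and $D$ is a form of degree $d=n(n-1)/2$ in the entries of $A$. Define $\Omega'$ by the conditions
\begin{equation}\label{good}
|D|\ge N^d/Z,\qquad D'\ne0,\qquad \gcd(D,D')\le Z.
\end{equation}

We first bound the complement. Change coordinates on $M_n(\Z)$ as in Lemma \ref{gcd}, so that $D$ has degree $d$ in the last variable $t$, with constant leading coefficient. If $|D|<N^d/Z$, then $t$ is within $O(NZ^{-1/d})$ of one of $d$ complex roots. So the first condition fails on a proportion $O(Z^{-1/d})$ of $\Omega$. The second fails on a proportion $O(1/V)$.

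For the third we check that $D$ and $D'$ are coprime. A common factor would involve only $A$. On its zero set, a hypersurface in $M_n(\mathbb C)$, we would have $D'(A,v)=0$ for all $v$, so $A$ would have no cyclic vector. Such a matrix has an eigenspace of dimension at least two, and these matrices form a set of dimension at most $1+(n^2-4)$, a contradiction. Now cover $\Omega$ by $O((N/V)^{n^2})$ cubes of side $V$ and apply Lemma \ref{gcd}. This proves the bound on $|\Omega\setminus\Omega'|$.

Next fix $(f,g)$ and consider its fibre in $\Omega'$. Because
\[g/f=v(x-A)^{-1}e_1=\sum_{j\ge0}(vA^je_1)\,x^{-j-1},\]
the Hankel matrix $M=LK=(vA^{i+j}e_1)_{0\le i,j<n}$ is constant on the fibre. The group $\Gamma=\Z^n/M\Z^n$ has order $|DD'|\le N^{O(1)}$. A point of the fibre gives the subgroup $L\Z^n/M\Z^n$ of $\Gamma$, which has order $|D|$ and index $|D'|$.

We count the subgroups that arise. There are $N^{o(1)}$ choices for the divisor $|D|$ of $|\Gamma|$. Given $|D|$, let $\ell^a$ and $\ell^b$ be the exact powers of a prime $\ell$ that divide $D$ and $D'$. By duality a finite abelian group has as many subgroups of order $\ell^a$ as of index $\ell^a$. Hence the number of choices for the $\ell$-part of the subgroup is at most the number of sublattices of $\Z^n$ of index $\ell^{\min(a,b)}$. This is at most $\ell^{n\min(a,b)}$, as one sees by descending in steps of index $\ell$. Multiplying over $\ell$ and using \eqref{good}, we find at most $N^{o(1)}Z^n$ possible lattices $L\Z^n$.

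Finally suppose that $(A,v)$ and $(A_1,v_1)$ lie in the fibre and give the same lattice. Then $L_1=L\gamma^{-1}$ for some $\gamma\in\GL_n(\Z)$, and $L_1K_1=LK$ gives $K_1=\gamma K$. Divide the successive columns of $K$ and of $K_1$ by $1,N,\dots,N^{n-1}$. The two resulting matrices have entries $O(1)$, and the determinant of the first is at least $1/Z$ in absolute value. So $\gamma$ has entries $O(Z)$, and for fixed $(A,v)$ there are $O(Z^{n^2})$ possibilities for it. Each determines $(A_1,v_1)$: the vector $v_1$ is the first row of $L_1$, and $K_1^{-1}A_1K_1$ is the companion matrix of $f$.
\end{proof}

We use Theorem \ref{thmfibres} through the following inequality. For $F\in\ell^2(\Z^n)$ put
\[C_k(F)=\frac1{|\cP|}\E_{g\in\cG}\sum_{f\in\Z^n}F(f)\overline{F(f+kg)}.\]

\begin{lemma}\label{cs}
For $F\in\ell^2(\Z^n)$ and every integer $H\ge1$,
\begin{multline*}
V^{-n}\sum_{(A,v)\in\Omega'}\Bigl|\E_{1\le h\le H}F(f_A-hg_{A,v})\Bigr|\\
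\ll N^{n^2+o(1)}Z^{n^2+n}\Bigl(\frac{C_0(F)}H+\max_{1\le k\le H}|C_k(F)|\Bigr)^{1/2}.
\end{multline*}
\end{lemma}

\begin{proof}
By Theorem \ref{thmfibres} and the bound $|\cP||\cG|\ll N^{n^2}V^n$, the left side is
\[\ll N^{n^2+o(1)}Z^{n^2+n}\E_{f\in\cP}\E_{g\in\cG}\Bigl|\E_hF(f-hg)\Bigr|.\]
The square of the last average is at most
\[\frac1{|\cP|}\E_{g\in\cG}\sum_{f\in\Z^n}\Bigl|\E_hF(f-hg)\Bigr|^2=\E_{h,h'}C_{h-h'}(F).\]
Since $\cG=-\cG$ we have $C_{-k}=C_k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtransfer}]
Put $\eta=H^{-1}+\cE(F)$. We may assume $\eta\le1$. Let $Z=\eta^{-1/(4n^2+4n)}$, so that $1\le Z\le H\le V$. Let $F_0$ agree with $F$ on $\cP$ and vanish elsewhere. Replacing $F$ by $F_0$ does not change the sum over $\cB$.

For $k\le H$ and $g\in\cG$ the $i$th coordinate of $kg$ is $O(N^i/H)$. So $f+k\cG\subset\cP$ for all but $O(|\cP|/H)$ of the $f\in\cP$. Hence $C_k(F_0)\ll\eta$ for $1\le k\le H$. Also $C_0(F_0)\le1$.

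For $1\le h\le H$ and $v\in[1,V]^n$ the entries of $he_1v$ are at most $N/H$. Thus $\cB$ and $\cB+he_1v$ differ in $O(N^{n^2}/H)$ points, and \eqref{line} gives
\[\sum_{A\in\cB}F_0(f_A)=V^{-n}\sum_{A\in\cB}\sum_v\E_hF_0(f_A-hg_{A,v})+O(N^{n^2}/H).\]
We bound the pairs outside $\Omega'$ trivially and the others by Lemma \ref{cs}. The sum is
\[\ll N^{n^2+o(1)}\bigl(Z^{-c}+Z^{n^2+n}\eta^{1/2}+H^{-1}\bigr),\]
and each of the three terms in brackets is at most a fixed positive power of $\eta$.
\end{proof}

\section{Geometric arguments}\label{sgeom}

In this section we may assume that $p$ is large. We use the Schwartz--Zippel bound in the following form. If $N\le p$, a polynomial of bounded degree that is nonzero modulo $p$ vanishes modulo $p$ on a proportion $O(1/N)$ of any product of intervals of length at least $N$.

For $\lambda\vdash n$ let $\F_\lambda=\prod_i\F_{p^{\lambda_i}}$, and let $T_\lambda$ be the Weil restriction of $\mathbb G_m$ from $\F_\lambda$ to $\F_p$. It is a maximal torus of $\GL_n$, and $T_\lambda(\F_p)=\F_\lambda^\times$. For a character $\theta$ of $\F_\lambda^\times$ and a monic $f\in\F_p[x]$ of degree $n$ put
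\[F_{\lambda,\theta}(f)=\sum_{t\in\F_\lambda^\times,\ f_t=f}\theta(t)\]
if $f$ is squarefree, and $F_{\lambda,\theta}(f)=0$ otherwise. When $f(0)\ne0$, the $t$ in this sum correspond to the algebra isomorphisms $\F_p[x]/(f)\to\F_\lambda$. So the sum has $z_\lambda$ terms if $f$ has factorization type $\lambda$ and $f(0)\ne0$, and it is empty otherwise. Let $\epsilon_\theta$ be $1$ if $\theta$ is trivial and $0$ if not.

The next lemma follows the monodromy method of Birch and Swinnerton-Dyer \cite{BSD} and Cohen \cite{Cohen}.

\begin{lemma}\label{weil}
There is a nonzero $\Delta\in\Z[a_1,\dots,a_{n-1}]$ with the following property. Let $p>n$, and let $f_0=x^n+a_1x^{n-1}+\dots+a_{n-1}x\in\F_p[x]$ satisfy $\Delta\ne0$. Then for all $\lambda,\theta$ and every additive character $\psi$ of $\F_p$,
\[\sum_{b\in\F_p}\bigl(F_{\lambda,\theta}(f_0+b)-\epsilon_\theta\bigr)\psi(b)\ll\sqrt p .\]
\end{lemma}

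\begin{proof}
Put
\[\rho(b)=\disc_x(f_0+b)=\pm n^n\prod_{f_0'(\xi)=0}(b+f_0(\xi)),\qquad \Delta=\rho(0)\disc_b\rho ,\]
where the roots $\xi$ are counted with multiplicity. For $f_0=x^n-x$ over $\mathbb C$ the critical values $(1/n-1)\xi$ are distinct and nonzero. So $\Delta$ is not the zero polynomial.

Let $U\subset\mathbb A^1$ be defined by $b\rho(b)\ne0$, and let
\[C=\{(t,b)\in T_\lambda\times U: f_t=f_0+b\}.\]
Then $\sum_bF_{\lambda,\theta}(f_0+b)\psi(b)$ is the sum of $\theta(t)\psi(b)$ over $C(\F_p)$.

Over $\overline{\F}_p$ we have $T_\lambda=\mathbb G_m^n$, and $C\to U$ is the $S_n$-torsor of orderings $(t_1,\dots,t_n)$ of the roots of $f_0+b$. It is tame, as $p>n$. Since $\mathbb A^1$ has no nontrivial connected tame \'etale cover, the geometric monodromy group is generated by the inertia groups at finite points. These are trivial at $b=0$, because $\rho(0)\ne0$. At the roots of $\rho$ they are generated by transpositions, because these roots are simple. The monodromy group is transitive, as $f_0(x)+b$ is irreducible in $\overline{\F}_p[x,b]$. It is therefore $S_n$, so $C$ is a smooth geometrically connected curve. Its Euler characteristic is $n!(1-n)$. If $\theta$ and $\psi$ are both trivial, the lemma is Weil's estimate $|C(\F_p)|=p+O(\sqrt p)$.

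Otherwise $\epsilon_\theta\sum_b\psi(b)=0$. Consider the rank one sheaf $\mathcal F=\mathcal L_\theta(t)\otimes\mathcal L_\psi(b)$ on $C$, where both factors are obtained from Lang isogenies as in \cite[\S1]{Deligne}. Its trace function is $\theta(t)\psi(b)$. We claim that $\mathcal F$ is geometrically nontrivial.

If $\psi\ne1$, then $\mathcal F$ is wildly ramified above $b=\infty$, since the poles of $b$ have order prime to $p$ and $\mathcal L_\theta$ is tame. Suppose that $\psi=1$ and $\theta\ne1$. Geometrically $\mathcal L_\theta$ is a tensor product of Kummer sheaves in $t_1,\dots,t_n$. The Lang cover is geometrically connected, so one of these, say the $i$th, is nontrivial. On the smooth completion of $C$ take a point above $b=0$ at which $t_i=0$. Since $f_0$ has simple roots, $t_i$ is a uniformizer there and the other $t_j$ are units. So $\mathcal F$ is ramified at this point, which proves the claim.

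Thus only $H^1_c(C_{\overline{\F}_p},\mathcal F)$ can be nonzero. The Swan conductors of $\mathcal F$ add up to at most $n!$, so this group has dimension $O(1)$ by the Grothendieck--Ogg--Shafarevich formula. The trace formula and the Riemann hypothesis for curves finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcount}]
We first show that, uniformly in $\lambda$ and $\theta$,
\begin{equation}\label{torus}
\sum_{A\in\cB}F_{\lambda,\theta}(f_A)=\epsilon_\theta|\cB|+O(N^{n^2}p^{-\delta}).
\end{equation}
Apply Theorem \ref{thmtransfer} to $F=(F_{\lambda,\theta}-\epsilon_\theta)/(n!+1)$, with $H=\lfloor p^\sigma\rfloor$ and $\sigma=\min(\varepsilon/2,1/(8n))$. Then $H\le N^{1/4}$. The last coefficient of $g\in\cG$ runs over $[-B,B]$, where
\[B=n!\,VN^{n-1}\gg N^n/H^2\ge p^{1/2+\varepsilon}.\]

Fix $1\le k\le H$, which is prime to $p$, and fix the other coefficients of $g$. For all but a proportion $O(1/N)$ of the $f\in\cP$, the polynomial $\Delta$ is nonzero modulo $p$ at the first $n-1$ coefficients of $f+kg$. For these $f$, Lemma \ref{weil} and completion of sums give
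\[\E_{|b_n|\le B}F(f+kg)\ll(B^{-1}+p^{-1})\sqrt p\,\log p .\]
Hence $H^{-1}+\cE(F)\ll p^{-\sigma}$. As $N\le p$, we obtain \eqref{torus} with $\delta=\kappa\sigma/2$.

For trivial $\theta$, the left side of \eqref{torus} is $z_\lambda$ times the number of regular $A\in\cB$ of type $\lambda$. Only $O(N^{n^2-1})$ matrices of $\cB$ are singular modulo $p$, so part (1) follows.

For part (2) take $\lambda=(n)$ and put $m=p^n-1$. The indicator function of the generators of $\F_{p^n}^\times$ is
\[\frac{\varphi(m)}m\sum_{d\mid m}\frac{\mu(d)}{\varphi(d)}\sum_{\operatorname{ord}\theta=d}\theta .\]
Replacing each $\theta$ by $F_{(n),\theta}(f_A)/n$ turns this into the indicator function of the primitive matrices. The absolute values of the coefficients add up to at most $2^{\omega(m)}=p^{o(1)}$. So \eqref{torus} gives part (2), after halving $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmchar}]
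Let $m_{\lambda,\theta}\in\Z$ be the multiplicity of $\chi$ in the Deligne--Lusztig character $R_{T_\lambda}^\theta$. We use three facts from \cite{DL}.
\begin{enumerate}
\item For regular $t\in T_\lambda(\F_p)$ we have $\chi(t)=\sum_\theta m_{\lambda,\theta}\theta(t)$, by (7.6.2) there.
\item The orthogonality relations (Theorem 6.8 there) and Bessel's inequality give $\sum_\theta m_{\lambda,\theta}^2\le z_\lambda$. Hence $\sum_\theta|m_{\lambda,\theta}|\le z_\lambda$.
\item The trivial character is $\sum_\lambda z_\lambda^{-1}R_{T_\lambda}^1$, by (7.14.1) there. Hence $\sum_\lambda z_\lambda^{-1}m_{\lambda,1}=0$.
\end{enumerate}
A regular matrix $A$ of type $\lambda$ is conjugate modulo $p$ to each of the $z_\lambda$ elements $t\in T_\lambda(\F_p)$ with $f_t=f_A$. So, by the first fact,
\[\sum_\lambda z_\lambda^{-1}\sum_\theta m_{\lambda,\theta}F_{\lambda,\theta}(f_A)\]
equals $\chi(A)$ for regular $A$, and it vanishes for all other $A$. Sum this over $\cB$ and insert \eqref{torus}. The second fact controls the errors, and the third shows that the main terms cancel.

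For the last assertion take $F(f)=\chi((-1)^na_n)$ and $H=\lfloor p^\sigma\rfloor$ with $\sigma=\min(\varepsilon/2,1/(16n))$. Now $B\gg p^{1/4+\varepsilon}$. Up to a factor of modulus one, the average of $F(f+kg)$ over $b_n$ is an average of $\chi$ over $2B+1$ consecutive integers. By Burgess's bound \cite{Burgess} this is $O(p^{-\delta'})$ for some $\delta'=\delta'(\varepsilon)>0$, and Theorem \ref{thmtransfer} applies.
\end{proof}

For $n=2$, the last argument applied to the Legendre symbol of $a_1^2-4a_2$ counts elliptic matrices for $N\ge p^{1/8+\varepsilon}$, as in \cite{FSX}.

\section{Analytic arguments}\label{sanal}

For the major arcs we need to know that characteristic polynomials do not concentrate in residue classes.

\begin{lemma}\label{local}
There is $C=C(n)$ such that for every prime power $\ell^k$ and every $f$,
\[\#\{A\in M_n(\Z/\ell^k\Z):f_A=f\}\le(1+C/\ell)\,\ell^{k(n^2-n)}.\]
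\end{lemma}

\begin{proof}
Suppose that the distinct irreducible factors of $f$ modulo $\ell$ have degrees $d_j$ and multiplicities $m_j$. For $k=1$, Reiner's formula \cite[Theorem 2]{Reiner} gives the count as
\[\ell^{n^2-n}\prod_{i=1}^n(1-\ell^{-i})\prod_j\prod_{i=1}^{m_j}(1-\ell^{-id_j})^{-1}\le\ell^{n^2-n}(1-1/\ell)^{-n}.\]
In characteristic zero the map $A\mapsto f_A$ is flat \cite{Kostant}. Its geometric fibres are \'etale locally products of nilpotent cones and smooth varieties, so they have rational singularities \cite{Hesselink}. For a map with these two properties, \cite[Theorem A]{CGH} states that the count modulo $\ell^k$, divided by $\ell^{k(n^2-n)}$, differs from the corresponding ratio for $k=1$ by $O(1/\ell)$, uniformly in $\ell$, $k$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlinnik}]
We take $\sigma$ small in terms of $n$ and assume that $N$ is large. Put $V=\lfloor N/H^2\rfloor$ and $Z=H^{1/(4n^2+4n)}$. Both terms in the theorem vanish outside $\cP$. So it suffices to show that
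\begin{equation}\label{dual}
\sum_Aw(A/N)F(f_A)=N^{n(n-1)/2}\sum_fF(f)\mathfrak S_H(f)I_w(f^{[N]})+O(N^{n^2-\delta})
\end{equation}
for every $F$ supported on $\cP$ with $|F|\le1$.

Let $\widehat F(\xi)=\sum_fF(f)e(-\xi\cdot f)$ and $\mathfrak B=\{\beta\in\R^n:|\beta_i|\le H^3N^{-i}\}$. From now on $\alpha$ runs over the at most $H^{n+1}$ points of $(\Q/\Z)^n$ of order at most $H$. The sets $\alpha+\mathfrak B$ are disjoint, and we call their union $\mathfrak M$. Write $F=F^\sharp+F^\flat$, where
\[F^\sharp(f)=\int_{\mathfrak M}\widehat F(\xi)e(\xi\cdot f)\,d\xi=\Phi(f,f^{[N]}).\]
Here $\Phi$ is the function on $\widehat\Z^n\times\R^n$ given by
\[\Phi(z,y)=\sum_\alpha e(\alpha\cdot z)G_\alpha(y),\qquad
G_\alpha(y)=\int_{\mathfrak B}\widehat F(\alpha+\beta)\,e\Bigl(\sum_i\beta_iN^iy_i\Bigr)d\beta .\]
Since $|\widehat F|\le|\cP|$, the functions $G_\alpha$ and their first derivatives are $O(H^{O(1)})$.

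Let $\Psi$ be $\Phi$ or $|\Phi|^2$, and let $W$ be a fixed smooth compactly supported function on $M_n(\R)$. Then $\Psi$ is a sum of $H^{O(1)}$ terms, each of which is periodic in $z$ with modulus at most $H^2$. In each term we split $A$ into residue classes and compare the sums with integrals. This gives
\begin{multline}\label{riemann}
N^{-n^2}\sum_AW(A/N)\Psi(f_A,f_{A/N})\\
=\int_{M_n(\widehat\Z)}\int_{M_n(\R)}W(X)\Psi(f_Y,f_X)\,dX\,dY+O(H^{O(1)}/N).
\end{multline}
The error is $O(N^{-1/2})$ if $\sigma$ is small. Note that $f_{A/N}=f_A^{[N]}$.

\vspace{1em}

We first show that $F^\sharp$ gives the main term of \eqref{dual}. By \eqref{riemann} with $W=w$ and $\Psi=\Phi$,
\[N^{-n^2}\sum_Aw(A/N)F^\sharp(f_A)=\sum_\alpha S(\alpha)\int_{\mathfrak B}\widehat F(\alpha+\beta)J(\beta)\,d\beta+O(N^{-1/2}),\]
where $J(\beta)=\int I_w(y)e(\sum_i\beta_iN^iy_i)\,dy$. The Fourier transform of $I_w$ decays rapidly, so extending the integrals to $\R^n$ costs $O(1/H)$ in total. By Fourier inversion, the extended integral for $\alpha$ equals
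\[N^{-n(n+1)/2}\sum_fF(f)e(-\alpha\cdot f)I_w(f^{[N]}).\]
Summing over $\alpha$ gives the required main term.

\vspace{1em}

It remains to treat $F^\flat$. This function need not be bounded by a constant, so we begin with a mean square estimate. Choose a smooth $W\ge0$ that is compactly supported in the matrices with a cyclic vector and equals $1$ near the support of $w$. The image of $W(X)\,dX$ under $X\mapsto f_X$ has bounded density. The function $\Phi$ depends on $z$ only modulo $\operatorname{lcm}(1,\dots,H)$. By Lemma \ref{local}, the distribution of $f_Y$ to this modulus is at most $\prod_{\ell\le H}(1+C/\ell)=N^{o(1)}$ times the uniform one. Finally, Plancherel's theorem gives
\[\int_{\widehat\Z^n}\int_{\R^n}|\Phi|^2=N^{-n(n+1)/2}\int_{\mathfrak M}|\widehat F|^2\ll1 .\]
So \eqref{riemann} with $\Psi=|\Phi|^2$, together with $|F|\le1$, yields
\begin{equation}\label{meansquare}
\sum_AW(A/N)|F^\flat(f_A)|^2\ll N^{n^2+o(1)}.
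\end{equation}

Let $1\le h\le H$ and $v\in[1,V]^n$, and put $A'=A+he_1v$. Then $w(A'/N)-w(A/N)\ll1/H$, and $W(A'/N)=1$ whenever one of these two values of $w$ is nonzero. By \eqref{line}, \eqref{meansquare} and the Cauchy--Schwarz inequality,
\begin{multline*}
\sum_{A'}w(A'/N)F^\flat(f_{A'})\\
=V^{-n}\sum_{(A,v)\in\Omega}w(A/N)\E_hF^\flat(f_A-hg_{A,v})+O(N^{n^2+o(1)}/H).
\end{multline*}
The pairs outside $\Omega'$ contribute $O(N^{n^2+o(1)}Z^{-c/2})$. This follows from the Cauchy--Schwarz inequality, Theorem \ref{thmfibres}, and \eqref{meansquare} applied for each $h$ and $v$.

For the pairs in $\Omega'$ we use Lemma \ref{cs}. By Plancherel's theorem,
\[C_k(F^\flat)=\frac1{|\cP|}\int_{(\R/\Z)^n\setminus\mathfrak M}|\widehat F(\xi)|^2\E_{g\in\cG}e(-k\xi\cdot g)\,d\xi ,\]
and in particular $C_0(F^\flat)\le1$. If $\xi\notin\mathfrak M$ and $1\le k\le H$, then for some $i$ the distance from $k\xi_i$ to $\Z$ exceeds $H^3N^{-i}$. The coordinate $b_i$ of $g$ runs over an interval of length $\gg N^i/H^2$, so the average over $g$ is $O(1/H)$. Hence $C_k(F^\flat)\ll1/H$, and the pairs in $\Omega'$ contribute
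\[\ll N^{n^2+o(1)}Z^{n^2+n}H^{-1/2}=N^{n^2+o(1)}H^{-1/4}.\]
Every error saves a fixed power of $N$, which proves \eqref{dual}.
\end{proof}

\end{document}
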